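\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Katetov}{Kat\v etov}
\newcommand{\Fraisse}{Fra\"\i\-ss\'e}
\newcommand{\Sierpinski}{Sierpi\'nski}
\newcommand{\catA}{\mathcal{A}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}
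\newtheorem{REM}[THM]{Remark}

\title{\Katetov\ functors and universal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubi\'s and Ma\v sulovi\'c showed that a \Katetov\ functor, together with certain retractions, bounds by five the \Sierpinski\ rank of the endomorphism monoid of a \Fraisse\ limit. We prove that the optimal bound is three, and that the theorem fails without their assumption that $L$ be a retract of $K(L)$. We also prove that the automorphism group of every \Fraisse\ limit with a stationary independence relation has a two-letter universal sequence. For the random graph this answers a question of Hyde, Jonu\v sas, Mitchell and P\'eresse.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1935 \Sierpinski~\cite{sierpinski} discovered that countably many self-maps of an infinite set can always be written as compositions of just two, and Banach~\cite{banach} gave a short proof. Sixty years later Galvin~\cite{galvin} did the same for permutations. In these theorems the words expressing the given maps can be fixed in advance. Such a \emph{universal sequence} of words implies the property later isolated by Bergman~\cite{bergman}: every generating set generates in a bounded number of steps.

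The first results of this kind for endomorphism monoids of \Fraisse\ limits relied on coproducts. P\'eresse~\cite{peresse} treated the random graph, and an abstract form of his argument, due to Mitchell and P\'eresse, was applied by Dolinka~\cite{dolinka} to many other limits. It gives three generators. Kubi\'s and Ma\v sulovi\'c~\cite[Theorem~4.7]{KM} replaced coproducts by a functorial form of the joint embedding property. If $K$ is a \Katetov\ functor with \Fraisse\ limit $L$, the category has retractive natural (JEP), and $K(L)$ retracts onto $L$, their theorem says that $\End(L)$ is strongly distorted and has \Sierpinski\ rank at most five. The $n$th word in their proof has length $2n+1$.

We determine the sharp form of this theorem. Under the same hypotheses $\End(L)$ has a universal sequence over \emph{three} letters whose $n$th word has length $O(\log n)$ (Theorem~\ref{thm.end}). Neither the number of letters nor the order of growth can be improved. In the presence of coproducts two letters suffice, which improves the bound in~\cite{dolinka}. One would also like to omit the retraction $K(L)\to L$, since the conclusion does not mention $K$. We show that this is impossible: without it the \Sierpinski\ rank may be infinite and the Bergman property may fail (Theorem~\ref{thm.counter}).

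For automorphism groups retractions are of no use, and much less is known. Hyde, Jonu\v sas, Mitchell and P\'eresse~\cite{HJMP} found a two-letter universal sequence for $\Aut(\QQ,<)$, proving in a sharp form a result announced by Kh\'elif. They asked \cite[Question~1.9]{HJMP} whether the automorphism group of the random graph has finite \Sierpinski\ rank, and whether it has a universal sequence. We answer both questions affirmatively, with two letters, for every \Fraisse\ limit with a stationary independence relation (Theorem~\ref{thm.aut}). In particular, all these groups have uncountable cofinality and the Bergman property. For the random graph these two consequences are due to Hodges, Hodkinson, Lascar and Shelah~\cite{HHLS} and to Kechris and Rosendal~\cite{KR}; for the random poset they are announced in a recent preprint of Lupini~\cite{lupini}.

The paper has three further sections. Section~\ref{sec.end} contains the upper bounds for endomorphism monoids and an example of rank three. Section~\ref{sec.counter} presents the counterexample. Section~\ref{sec.aut}, which is independent of the previous two, deals with automorphism groups.

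\subsection{The setup}

Maps are composed from right to left, and $\NN=\{1,2,\dots\}$. Let $S$ be a semigroup. Its \emph{\Sierpinski\ rank} is the least $N$ such that each countable subset of $S$ lies in an $N$-generated subsemigroup; it is infinite if there is no such $N$. A sequence of nonempty words $(w_n)_{n\in\NN}$ over $N$ letters, without inverses, is \emph{universal} for $S$ if for every sequence $(f_n)$ in $S$ there are $s_1,\dots,s_N\in S$ with $f_n=w_n(s_1,\dots,s_N)$ for all $n$. If the words may depend on $(f_n)$, but $N$ and bounds on their lengths may not, then $S$ is \emph{strongly distorted}. Finally, $S$ has the \emph{Bergman property} if for each generating set $U$ there is a $k$ with $S=U\cup U^2\cup\dots\cup U^k$.

\paragraph{Standing assumption.}
We work in the framework of \cite{KM}. Thus $\catC$ is a category of countably generated structures of a fixed language, containing all embeddings, and $\catA$ is its full subcategory of finitely generated objects. Unions of chains are colimits in $\catC$, and every object is the union of a chain in $\catA$. The class $\catA$ is hereditary, has the joint embedding property (JEP), and is countable up to isomorphism. We write $\End(X)$ for the monoid of $\catC$-morphisms $X\to X$.

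\bigskip

A \emph{\Katetov\ functor} is a functor $K:\catA\to\catC$ preserving embeddings, equipped with natural embeddings $\eta_A:A\to K(A)$, such that every extension of $A$ in $\catA$ generated by one new element embeds into $K(A)$ over $A$. By \cite[Theorems~2.2 and~3.3]{KM}, $K$ and $\eta$ then extend to $\catC$, the class $\catA$ has a \Fraisse\ limit $L$, and for every object $X$ the colimit $K^\omega(X)$ of the chain $X\to K(X)\to K^2(X)\to\cdots$ is isomorphic to $L$.

The category $\catC$ has \emph{retractive natural (JEP)} if there is a functor $F:\catC\times\catC\to\catC$ with natural embeddings $\lambda:C\to F(C,D)$ and $\rho:D\to F(C,D)$ which, whenever $C=D$, have left inverses $\lambda^*$ and $\rho^*$. Naturality means that $F(f,g)\lambda=\lambda f$ and $F(f,g)\rho=\rho g$.

The following facts are standard (compare \cite[Lemma~2.4]{MMR}).

\begin{LEM}\label{lem.basic}
Let $(w_n)$ be a universal sequence over $N$ letters for a nontrivial monoid $S$. Then $S$ is uncountable and strongly distorted, has the Bergman property, and has \Sierpinski\ rank between $2$ and $N$. Moreover, $\max_{i\le n}|w_i|\ge\log_N n-1$.
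\end{LEM}
\begin{proof}
There are uncountably many sequences in $S$, each determined by an element of $S^N$, so $S$ is uncountable. A one-generated subsemigroup containing the identity is finite, so the rank is not~$1$. If word length with respect to some generating set were unbounded, we could choose $f_n$ of length greater than $n|w_n|$. This is absurd once $n$ exceeds the lengths of $s_1,\dots,s_N$. The last assertion holds because the words $w_n$ are pairwise distinct.
\end{proof}

\section{Endomorphism monoids}\label{sec.end}

This section is devoted to the following result.

\begin{THM}\label{thm.end}
Let $K:\catA\to\catC$ be a \Katetov\ functor with \Fraisse\ limit $L$. Suppose that $\catC$ has retractive natural (JEP) and that there is a morphism $r:K(L)\to L$ with $r\eta_L=\id_L$.
\begin{itemize}
\item[(a)] $\End(L)$ has a universal sequence over three letters with $|w_n|=O(\log n)$. In particular, it has the Bergman property and \Sierpinski\ rank at most~$3$.
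\item[(b)] If there is also a morphism $\nabla:F(L,L)\to L$ with $\nabla\lambda=\nabla\rho=\id_L$, then the same holds with two letters, and the rank is at most~$2$.
\end{itemize}
\end{THM}

We begin by extracting from the hypotheses what the proof needs. The construction in the next lemma is that of \cite[Section~4]{KM}.

\begin{LEM}\label{lem.frame}
There are $\beta,\sigma,\tau,e_0,e_1,\ldots\in\End(L)$ such that:
\begin{itemize}
\item[(i)] $\beta e_0=\id_L$, and $\sigma e_n=e_{n+1}$, $\tau e_{n+1}=e_n$ for all $n\ge0$;
\item[(ii)] for all $f_0,f_1,\ldots\in\End(L)$ there is a $d\in\End(L)$ with $de_n=e_nf_n$ for all $n$;
\item[(iii)] if $\nabla$ exists, then for all $f_0,f_1,\ldots\in\End(L)$ there is an $h\in\End(L)$ with $he_n=f_n$ for all $n$.
\end{itemize}
\end{LEM}
\begin{proof}
Put $L_0=L$ and $L_{n+1}=F(L_n,L)$. Let $C$ be the colimit of this chain along the embeddings $\lambda$, with canonical maps $\iota_n:L_n\to C$. Define $\varepsilon_n:L\to C$ by $\varepsilon_0=\iota_0$ and $\varepsilon_{n+1}=\iota_{n+1}\rho$.

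By repeated application of $F(-,\id_L)$, a morphism $g:L_k\to L_m$ induces an endomorphism $\bar g$ of $C$ with $\bar g\iota_k=\iota_mg$ and $\bar g\varepsilon_{k+i}=\varepsilon_{m+i}$ for $i\ge1$. Taking $\rho:L_0\to L_1$ and $\rho^*:L_1\to L_0$ we obtain $\sigma'$ and $\tau'$ with $\sigma'\varepsilon_n=\varepsilon_{n+1}$ and $\tau'\varepsilon_{n+1}=\varepsilon_n$. Next, start with $\beta_0=\id_L$ and $d_0=h_0=f_0$, and put
$$
\beta_{n+1}=\lambda^*F(\beta_n,\id_L),\qquad d_{n+1}=F(d_n,f_{n+1}),\qquad h_{n+1}=\nabla F(h_n,f_{n+1}).
$$
By naturality these families are compatible with the chain. They give $\beta',h':C\to L$ and $d':C\to C$ with $\beta'\varepsilon_0=\id_L$, $d'\varepsilon_n=\varepsilon_nf_n$ and $h'\varepsilon_n=f_n$.

Every morphism $g:X\to L$ extends to $K(X)$, namely by $rK(g)$, and hence to $K^\omega(X)$. As $K^\omega(C)\cong L$, there is an embedding $j:C\to L$ along which every morphism $C\to L$ extends to an endomorphism of $L$. Put $e_n=j\varepsilon_n$, and let $\beta,\sigma,\tau,d,h$ be extensions of $\beta',j\sigma',j\tau',jd',h'$.
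\end{proof}

\begin{LEM}\label{lem.log}
$\End(L)$ has a universal sequence over five letters with $|w_n|=O(\log n)$.
\end{LEM}
\begin{proof}
Index the given endomorphisms by binary expansions $s=s_1\dots s_k$, and let $f_s=\id_L$ for the unused strings. Put $e_s=e_{s_1}\cdots e_{s_k}$ and $b_s=(\beta\tau^{s_k})\cdots(\beta\tau^{s_1})$, so that $b_se_s=\id_L$.

For any family $(f_s)_{|s|=k}$ there is a $d_k$ with $d_ke_s=e_sf_s$ for all $s$. Indeed, if $d^{(0)}$ and $d^{(1)}$ do this for the subfamilies $(f_{0t})_t$ and $(f_{1t})_t$, use (ii) to choose $d_k$ with $d_ke_i=e_id^{(i)}$ for $i=0,1$. Now choose $d$ with $de_k=e_kd_k$ for all $k\ge1$. Then
$$
f_s=b_s\,(\beta\tau^k d\,\sigma^ke_0)\,e_s ,
$$
and since $e_1=\sigma e_0$ this is a word of length at most $6k+3$ in $\beta,\sigma,\tau,e_0,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.end}]
By Lemma~\ref{lem.log} it is enough to express any five endomorphisms $g_0,\dots,g_4$ by five fixed words in three letters, respectively two.

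(a) Composing maps given by (ii) with powers of $\sigma$, first choose $z$ with $ze_i=e_{5+i}g_i$ for $i\le4$, and then choose $\phi$ with
$$
\phi e_4=e_5z\qquad\text{and}\qquad \phi e_n=e_{n+1}\quad(n\ne4).
$$
Let $a=e_0$ and $b=\beta\tau^9$, so that $be_9=\id_L$. Then $\phi^9a=e_9z$, whence $z=b\phi^9a$. For $i\le4$ we have $\phi^ia=e_i$ and $\phi^{4-i}e_{5+i}=e_9$. Therefore
$$
g_i=b\,\phi^{4-i}\,(b\phi^9a)\,\phi^ia .
$$

(b) Here we follow the idea of Banach~\cite{banach}. By (iii), choose $h_4$ with $h_4e_0=g_4$, and for $i=3,2,1,0$ choose $h_i$ with $h_ie_0=g_i$ and $h_ie_1=h_{i+1}$. Thus $g_i=h_0e_1^ie_0$. Let $u=e_0$, and choose $v$ with $ve_0=e_1$ and $ve_1=h_0$. Then $g_i=v^2u\,(vu)^i\,u$.
\end{proof}

\subsection{Examples}

\begin{COR}
$\End(L)$ has \Sierpinski\ rank exactly~$2$ when $L$ is the random graph, the random poset, the rational Urysohn sphere, or the countable atomless Boolean algebra.
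\end{COR}
\begin{proof}
These limits satisfy the hypotheses of Theorem~\ref{thm.end} by \cite[Corollary~4.10]{KM}. We may take for $F$ the coproduct and for $\nabla$ the codiagonal.
\end{proof}

\begin{REM}
The theorem of Mitchell and P\'eresse in \cite[Section~2.1]{dolinka} assumes that a structure $A$ contains a coproduct $B$ of countably infinitely many copies of $A$, and that every homomorphism $B\to A$ extends to $A$. Conditions (i)--(iii) of Lemma~\ref{lem.frame} are then immediate, and we used nothing else. So the bound $3$ in that theorem can always be replaced by~$2$.
\end{REM}

The next example shows that Theorem~\ref{thm.end}(a) is optimal. It should be compared with \cite{MPQ}, where rank three is obtained for the increasing self-maps of $[0,1]$.

\begin{EX}\label{ex.three}
\textit{Countable linear orders and strictly increasing partial maps.}
Adjoin a constant $*$ to each linear order, and put $x\prec y$ if $x<y$ or $*\in\{x,y\}$. The homomorphisms of the resulting structures are exactly the strictly increasing partial maps, where the value $*$ means ``undefined''.

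Let $K(X)$ be $X$ with a new least element $\bot$ and a new immediate successor $x^+$ of each $x\in X$. Let $K(f)$ extend $f$, fix $\bot$, and send $x^+$ to $f(x)^+$ exactly when $x\in\dom f$. This is a \Katetov\ functor with limit $\QQ$. Let $F$ be the ordered sum. Partial identities provide $\lambda^*$, $\rho^*$ and $r$. Thus Theorem~\ref{thm.end} applies to the monoid $M$ of strictly increasing partial self-maps of~$\QQ$.
\end{EX}

\begin{PROP}
The monoid $M$ has \Sierpinski\ rank exactly~$3$.
\end{PROP}
\begin{proof}
Let $e\in M$ be total with bounded image. Suppose that $e$, $e^{-1}$ and the translations by $\pm1$ lie in a two-generated subsemigroup. In a word for $e$ the rightmost noninvertible letter is total. In a word for $e^{-1}$ the leftmost noninvertible letter is surjective. Hence one generator $u$ is total and the other generator $v$ is surjective.

The map $v$ takes subsets of its domain which are unbounded above to sets which are unbounded above. If $u(\QQ)$ were unbounded above, $u$ would do the same, and no word could equal $e$. So $u(\QQ)$ is bounded above, and likewise below. Take $q$ below $u(\QQ)$ and let
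$$
I=\{x\in\QQ: x\le u^n(q)\text{ for some }n\},\qquad J=\QQ\setminus I .
$$
Both sets are nonempty, $I<J$, $u(I)\subseteq I$ and $u(J)\subseteq J$. Since $v$ is increasing, $v(I)\subseteq I$ or $v(J)\subseteq J$. So one of $I,J$ is mapped into itself by all words in $u,v$, and hence by both translations. This is impossible.
\end{proof}

\section{The role of the retraction}\label{sec.counter}

\begin{THM}\label{thm.counter}
There is a category $\catC$ of countable structures in a countable language, with all homomorphisms as morphisms, which has a \Katetov\ functor and retractive natural (JEP), and whose \Fraisse\ limit $L$ has the following properties: $\End(L)$ has infinite \Sierpinski\ rank, is not strongly distorted, and does not have the Bergman property.
\end{THM}

The objects of $\catC$ are the countable posets $P$ partitioned into three antichains $X,W,Y$, with relations only of the forms $x<w$, $w<y$ and $x<y$. Here and below the letters $x,w,y$ denote points of $X,W,Y$, respectively. In addition, every $w$ has an \emph{anchor} $\alpha(w)\in X$ with $\alpha(w)<w$, and every point $v$ has a \emph{weight} $\mu(v)\in\QQ_{>0}$.

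For a partial map $f$ between objects and $v\in\dom f$ put $\delta_f(v)=\mu(fv)/\mu(v)$. Call $v$ \emph{steady} if $v\in\dom f$ and $\delta_f(v)=1$. A \emph{morphism} is a partial map $f$ respecting the partition such that:
\begin{itemize}
\item[(M1)] $w\in\dom f$ if and only if $\alpha(w)\in\dom f$, and then $f\alpha(w)=\alpha(fw)$;
\item[(M2)] $\delta_f$ takes integer values, and $\delta_f(y)$ divides $\delta_f(x)$ whenever $x<y$;
\item[(M3)] $f$ is injective on $X\cup Y$ and on the steady points of $W$;
\item[(M4)] $x<y\Leftrightarrow fx<fy$, \quad $x<w\Rightarrow fx<fw$, \quad and \quad $fw<fy\Rightarrow w<y$.
\end{itemize}
Conditions (M2)--(M4) refer only to points of $\dom f$. Since $\delta_{gf}(v)=\delta_g(fv)\delta_f(v)$, morphisms are closed under composition.

To view the objects as first-order structures, adjoin a constant $*$ meaning ``undefined'' and put $\alpha(v)=*$ for $v\notin W$. For each finite object $A=\{a_1,\dots,a_k\}$ add the relation consisting of those tuples $(b_1,\dots,b_k)$ for which $a_i\mapsto b_i$ is a morphism. A partial map is a morphism if and only if its restrictions to finite subobjects are, so the homomorphisms are exactly the morphisms. The embeddings are exactly the order embeddings preserving the partition, anchors and weights. The standing assumption is now clear. Disjoint union gives retractive natural (JEP), with partial identities as $\lambda^*$ and $\rho^*$.

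\begin{LEM}
There is a \Katetov\ functor $\catA\to\catC$.
\end{LEM}
\begin{proof}
Form $K_0(P)$ by adding to $P$ the following points. Each has weight $q\in\QQ_{>0}$, and all the sets in the labels are finite.
\begin{itemize}
\item $y(q,I,J)$, for $I\subseteq X$ and $J\subseteq W$. An old $x$ lies below it iff $x\notin I$. An old $w$ lies below it iff $w\notin J$ and no point of $I$ lies below $w$.
\item $w(q,a,I,J)$, with anchor $a$, for $a\in I\subseteq X$ and $J\subseteq Y$ such that every point of $I$ is below every point of $J$. It lies above exactly the points of $I$ and below exactly the points of $J$.
\item $x(q,U,I,J)$, for $U\subseteq W$ and $I,J\subseteq Y$ such that no point of $U$ is below a point of $J$. It lies below an old $w$ iff $w\in U$. It lies below an old $y$ iff either $y\in I$, or $y\notin J$ and $\alpha(w)<y$ for some $w\in U$.
\end{itemize}
Every new $x$ lies below every new $y$, and there are no other relations between new points.

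To check transitivity, let $x<w<y$. If $w$ is new, then $x\in I$ and $y\in J$, so $x<y$. Let $w$ be old. If only $y$ is new, then $x\notin I$. If only $x$ is new, then $w\in U$, so $y\notin J$ and $\alpha(w)<y$. In both cases $x<y$, and the other two cases are trivial.

For a morphism $f$, let $K_0(f)$ extend $f$ by the rules
\begin{align*}
y(q,I,J)&\mapsto y(q,fI,fJ)&&\text{if all of $I\cup J$ is steady},\\
x(q,U,I,J)&\mapsto x(q,fU,fI,fJ)&&\text{if all of $U\cup\alpha(U)\cup I\cup J$ is steady},\\
w(q,a,I,J)&\mapsto w(2^kq,fa,fI,fJ)&&\text{if $a\in\dom f$},
\end{align*}
where $k=|(I\cup J)\setminus\dom f|$ and $fI$ means $f(I\cap\dom f)$. It is undefined at the remaining new points. The labels on the right are admissible by (M4).

We verify that $K_0(f)$ is a morphism. Condition (M1) is clear. For (M2), note that the new points $x,y$ in the domain are steady. If such a new $x$ lies below an old $y\in\dom f$, then $y\in I$ or $y$ is above a steady anchor, so $\delta_f(y)=1$. For (M3), the label of a steady new point involves only points on which $f$ is injective. For (M4), the conditions defining $x<y$ involve only membership in finite subsets of $X\cup Y$ and the order between $X$ and $Y$, and $f$ both preserves and reflects these. The conditions $x\in I$ and $w\in U$ defining $x<w$ are preserved. The conditions defining $w<y$ are reflected: $fy\in fJ$ implies $y\in J$; $fw\notin fJ$ implies $w\notin J$; and if no point of $fI$ is below $fw$, then no point of $I$ is below $w$.

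A point $v$ is steady for $gf$ iff it is steady for $f$ and $fv$ is steady for $g$. The exponents $k$ add under composition by (M3). Hence $K_0:\catC\to\catC$ is a functor. It preserves embeddings, and the inclusions $P\subseteq K_0(P)$ are natural.

Finally, let $A$ be finite and let $A\cup\{v\}$ be an extension by a single point. It is realized in $K_0(A)$ by a point of weight $\mu(v)$ with the following label. If $v\in Y$, let $I$ and $J$ consist of the points of $X$ and $W$ not below $v$. If $v\in W$, let $a=\alpha(v)$ and let $I$ and $J$ consist of the points below and above $v$. If $v\in X$, let $U$ and $I$ consist of the points of $W$ and $Y$ above $v$, and let $J=Y\setminus I$. An extension generated by one element adds at most two points, that element and its anchor. Therefore $K_0\circ K_0$ is a \Katetov\ functor.
\end{proof}

From now on $X,W,Y$ denote the three parts of the \Fraisse\ limit $L$. Multiplying all weights of $L$ by $n\in\NN$ produces a \Fraisse\ limit of the same class. So there is a total bijective $s_n\in\End(L)$ for which $\delta_{s_n}$ is the constant $n$.

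\begin{LEM}\label{lem.divides}
Let $s_n=u_l\cdots u_1$ in $\End(L)$. Then every $\dom u_i$ meets $X$, and $n$ divides $\prod_i\delta_{u_i}(x_i)$ for every choice of points $x_i\in X\cap\dom u_i$.
\end{LEM}
\begin{proof}
Put $t_i=u_{i-1}\cdots u_1$ and $p_i=u_l\cdots u_i$, so that $s_n=p_it_i$. Since $s_n$ is total, there is an $a_i\in X\cap\dom p_i$, which proves the first claim. By the extension property of $L$ there is a $w_i>x_i$ with anchor $a_i$, and $w_i\in\dom p_i$ by (M1). By the extension property and the surjectivity of $s_n$, there is a $y$ such that $s_n(y)$ lies above all the points $p_i(w_i)$.

Now $p_i(w_i)<p_i(t_iy)$, so (M4) gives $x_i<w_i<t_iy$. By (M2), $\delta_{u_i}(t_iy)$ divides $\delta_{u_i}(x_i)$. It remains to note that $n=\delta_{s_n}(y)=\prod_i\delta_{u_i}(t_iy)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counter}]
Given finitely many endomorphisms $u$, choose $x_u\in X\cap\dom u$ whenever possible, and take a prime $p$ dividing none of the numbers $\delta_u(x_u)$. By Lemma~\ref{lem.divides}, $s_p$ is not a product of these endomorphisms. So $\{s_n:n\in\NN\}$ lies in no finitely generated subsemigroup. This proves the first two assertions.

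Let $m(f)$ be the least exponent of $2$ in the numbers $\delta_f(x)$, $x\in X\cap\dom f$, and let $m(f)=0$ if there are none. Put $\mathcal U=\{f:m(f)\le1\}$. By Lemma~\ref{lem.divides}, $s_{2^n}$ is not a product of fewer than $n$ elements of $\mathcal U$. It remains to show that $\mathcal U$ generates $\End(L)$.

Let $m(f)\ge2$. Form $L'$ from $L$ by doubling the weights of all points of $X$, and of those $y\in\dom f$ for which $\delta_f(y)$ is even. Then $L'$ still realizes every extension of a finite substructure by a point of $X$ or $W$, because the weights on $Y$ play no role in this. A back-and-forth argument, going back only at points of $X\cup W$, gives an embedding $L'\to L$ whose image contains $X\cup W$. The same map is a morphism $h:L\to L$ with $m(h)=1$. The partial map $f'=fh^{-1}$ is a morphism too. Indeed, (M1) holds because the image of $h$ contains $X\cup W$, and (M2) holds because
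$$
\delta_{f'}(hx)=\frac{\delta_f(x)}2,\qquad \delta_{f'}(hw)=\delta_f(w),\qquad \delta_{f'}(hy)=\frac{\delta_f(y)}{\gcd(2,\delta_f(y))} .
$$
Conditions (M3) and (M4) are inherited from $f$. Since $f=f'h$ and $m(f')=m(f)-1$, induction completes the proof.
\end{proof}

\section{Automorphism groups}\label{sec.aut}

In this section $L$ is a countable \Fraisse\ limit with age $\catA$, and $\catC$ consists of the structures embeddable in $L$, with embeddings as morphisms. We write $AB$ for $A\cup B$, and $\langle A\rangle$ for the substructure generated by $A$.

\begin{DEF}[Tent and Ziegler~\cite{TZ}]
A \emph{stationary independence relation} on $L$ is an $\Aut(L)$-invariant relation $A\ind_CB$ between finite, possibly empty, subsets of $L$ with the following properties.
\begin{itemize}
\item \emph{Symmetry:} $A\ind_CB$ iff $B\ind_CA$.
\item \emph{Monotonicity and transitivity:} $A\ind_CBD$ iff $A\ind_CB$ and $A\ind_{BC}D$.
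\item \emph{Existence:} for all $A,B,C$ there is an automorphism $g$ fixing $C$ pointwise with $gA\ind_CB$.
\item \emph{Stationarity:} two tuples which have the same type over $C$, and are both independent from $B$ over $C$, have the same type over $BC$.
\end{itemize}
\end{DEF}

Such a relation yields a \Katetov\ functor \cite{KSW}; the underlying construction is due to M\"uller~\cite{mueller}. Our aim is the following theorem.

\begin{THM}\label{thm.aut}
There is a sequence of words over two letters which is universal for $\Aut(L)$ whenever $L$ has a stationary independence relation. The two automorphisms $x,c$ substituted for the letters can always be chosen so that $x^{21}=c^{42}=\id_L$.
\end{THM}

The plan is to let a power $H$ of $\Aut(\QQ,<)$ act on $L$ in such a way that some double coset $HcH$ is comeagre, with $c^2$ permuting the factors of $H$.

\subsection{Equivariant amalgams}

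By existence and invariance, $A\ind_CB$ holds whenever $B\subseteq\langle C\rangle$. It follows that independence depends only on $\langle AC\rangle$, $\langle BC\rangle$ and $\langle C\rangle$, so we may apply it to finitely generated substructures. By homogeneity it makes sense in every object of $\catC$. Independence from an infinite set means independence from all its finite subsets.

We use stationarity in the following form. Suppose that $C\le A,B$ are finitely generated and $A\ind_CB$. If embeddings $f$ of $A$ and $g$ of $B$ into a common object agree on $C$, and $fA\ind_{fC}gB$, then $f\cup g$ extends to an embedding of $\langle AB\rangle$.

The next lemma is an equivariant version of the amalgams used in \cite{bilge-melleray,mueller}. All actions are by automorphisms.

\begin{LEM}\label{lem.induce}
Let a group $\Gamma$ act on an object $X$ of $\catC$, and let $\Gamma_0\le\Gamma$ have countable index. Let $A\le X$ be finitely generated and $\Gamma_0$-invariant, and let $B\in\catA$ be an extension of $A$ with a $\Gamma_0$-action extending that on $A$. Then $X$ and $B$ embed over $A$ into an object $Y$ of $\catC$ with a $\Gamma$-action extending both actions, such that $Y=\langle X\cup\Gamma B\rangle$ and
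$$
B\ind_A\ X\cup\bigcup_{\gamma\notin\Gamma_0}\gamma B .
$$
\end{LEM}
\begin{proof}
Let $\gamma_0=1,\gamma_1,\dots$ represent the left cosets of $\Gamma_0$, and put $A_i=\gamma_iA$. We look for $Y\ge X$ and embeddings $\theta_i:B\to Y$ extending $\gamma_i|_A$, such that $X$ and the images $B_i=\theta_iB$ generate $Y$ and
\begin{equation}\label{eq.amalgam}
B_i\ind_{A_i}\ X\cup\bigcup_{j\ne i}B_j\qquad\text{for all }i .
\end{equation}
Consider first only the indices $i\le n$, and replace $X$ by a finitely generated $X'\le X$ containing $A_0,\dots,A_n$. By existence, choose the $\theta_i$ in turn so that $B_i\ind_{A_i}X'B_0\cdots B_{i-1}$. Let $j>i$, and let $D$ be the union of $X'$ and the $B_k$ with $k<j$, $k\ne i$. Then $B_j\ind_DB_i$, so $B_i\ind_{A_i}D$ implies $B_i\ind_{A_i}DB_j$. Induction on $j$ gives \eqref{eq.amalgam}.

By stationarity this solution is unique up to a unique isomorphism fixing $X'$ and commuting with the $\theta_i$. Since \eqref{eq.amalgam} is inherited when $X'$ and $n$ decrease, these solutions form a direct system. Its union is the required $Y$, and it is unique in the same sense.

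For $\gamma\in\Gamma$ write $\gamma\gamma_i=\gamma_{i'}\delta_i$ with $\delta_i\in\Gamma_0$. The maps $\gamma$ on $X$ and $\theta_{i'}\delta_i$ on $B$ again form a solution. So there is a unique automorphism of $Y$ which extends $\gamma$ and takes $\theta_i(b)$ to $\theta_{i'}(\delta_ib)$ for all $i$ and $b$. By uniqueness these automorphisms form an action. Finally, identify $B$ with $B_0$.
\end{proof}

\subsection{A comeagre double coset}

Let $\Omega=\NN\times\ZZ_{21}\times\QQ$ and $\Omega_n=\{1,\dots,n\}\times\ZZ_{21}\times\QQ$. The Polish group
$$
H=\Aut(\QQ,<)^{\NN\times\ZZ_{21}}
$$
acts on $\Omega$, each factor on its own copy of $\QQ$. Let $z(n,i,q)=(n,i+1,q)$ and $\widehat H=H\rtimes\langle z\rangle$. For finite $S\subseteq\Omega$, let $H_S$ be the pointwise stabilizer of $S$ in $H$. Finite linear orders are rigid. Hence, if $S$ is $z$-invariant, its setwise stabilizer in $\widehat H$ is $H_S\rtimes\langle z\rangle$, a subgroup of countable index.

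\begin{PROP}\label{prop.action}
Suppose that $L$ has a stationary independence relation. Then there are an action of $\widehat H$ on $L$ and an automorphism $c$ of $L$ such that $c^2$ acts as $z$ and $\Aut(L)=HcHcH$.
\end{PROP}
\begin{proof}
We construct increasing sequences of the following data:
\begin{itemize}
\item objects $X_n$ of $\catC$ with compatible $\widehat H$-actions;
\item finite $z$-invariant sets $T_n\subseteq\Omega_n$, with $T_n\not\subseteq\Omega_{n-1}$ for $n\ge1$;
\item finitely generated $z$-invariant $E_n\le X_n$, fixed pointwise by $H_{T_n}$;
\item automorphisms $c_n$ of $E_n$ with $c_n^2=z|_{E_n}$.
\end{itemize}
We start with $T_0=\emptyset$ and $X_0=E_0=\langle\emptyset\rangle$.

A set $U=hT_k$ with $h\in H$ is called a \emph{cell of level $k$}, and we put $E_U=hE_k$. This does not depend on the choice of $h$. For finite $S\subseteq\Omega_n$, let $[S]$ be generated by the $E_U$ with $U\subseteq S$. Only finitely many cells are involved, all of level at most $n$, so $[S]$ is finitely generated and is already determined at stage $n$. Moreover, $H_S$ fixes $[S]$ pointwise and $g[S]=[gS]$ for $g\in\widehat H$. We maintain two conditions:
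\begin{itemize}
\item[(1)] $X_n$ is generated by the $E_U$ of level at most $n$, and $[T_n]=E_n$;
\item[(2)] if $U$ has level $k\ge1$, then $E_U$ is independent over $[U\cap\Omega_{k-1}]$ from the union of the $E_{U'}$, where $U'\ne U$ has level at most $k$.
\end{itemize}

\medskip\noindent\emph{Independence of supports.} For finite $S,T\subseteq\Omega_n$ we have
\begin{equation}\label{eq.support}
[S]\ind_{[S\cap T]}[T].
\end{equation}
To see this, list the cells contained in $S$ or in $T$ in order of level. Let $P$, $Q$, $R$ be the parts of $[S]$, $[T]$, $[S\cap T]$ generated by an initial segment of the list. Assume that $P\ind_RQ$, and let $U$ be the next cell. If $U\subseteq S$, the base in (2) lies in $P$, so $E_U\ind_PQ$ and hence $PE_U\ind_RQ$. This is the inductive step when $U\not\subseteq T$. If also $U\subseteq T$, then monotonicity gives $P\ind_{RE_U}Q$, and so $PE_U\ind_{RE_U}QE_U$. The case $U\subseteq T$, $U\not\subseteq S$ is symmetric to the first.

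\medskip\noindent\emph{The inductive step.} At stage $n$ we are given three tasks:
\begin{itemize}
\item[(a)] a finite subset of $\Omega_n$, to be included in $T_{n+1}$;
\item[(b)] a finitely generated $A'\le X_n$ and an extension $B'\in\catA$ of $A'$, to be realized in $X_{n+1}$;
\item[(c)] an $m\le n$ and an isomorphism $g:A\to B$ extending $c_m$, where $A,B\le X_n$ are finitely generated; we must find $h,h'\in H_{T_m}$ with $c_{n+1}h=h'g$ on $A$.
\end{itemize}
Each stage creates only countably many tasks, so we can schedule them in such a way that every task is eventually treated.

We begin with (c). Choose a finite $z$-invariant $V$ with $T_m\subseteq V\subseteq\Omega_n$ and $A,B\le[V]$. Choose $h,h'\in H_{T_m}$ so that the points of $h(V\setminus T_m)$ and $h'(V\setminus T_m)$ have rational coordinates which are all distinct and do not occur in $T_n$. Then any two of the $43$ sets $T_n$, $z^ihV$, $z^ih'V$ $(i\in\ZZ_{21})$ intersect in exactly $T_m$. By \eqref{eq.support}, each of the structures
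$$
E_n,\qquad A_i=z^ihA,\qquad B_i=z^ih'B\qquad(i\in\ZZ_{21})
$$
is independent over $E_m$ from the union of the others. Consider the isomorphisms
\begin{gather*}
c_n:E_n\to E_n,\qquad z^ih'gh^{-1}z^{-i}:A_i\to B_i,\\
z^{i+1}hg^{-1}(h')^{-1}z^{-i}:B_i\to A_{i+1}.
\end{gather*}
All of them agree with $c_m$ on $E_m$, because $h$ and $h'$ fix $E_m$ pointwise and $z=c_m^2$ there. By stationarity they extend to an automorphism $c'$ of the structure $D$ generated by these $43$ pieces. We have $(c')^2=z$ on each piece, and therefore on $D$. Also $c'h=h'g$ on $A$.

Next, choose a finite $z$-invariant $S\subseteq\Omega_n$ which contains $T_n$ and the set in (a), and satisfies $D,A'\le[S]$. Let $\ZZ_{42}$ act on $D$ through $c'$, and let its subgroup of index two act on $[S]$ through $z$. Lemma~\ref{lem.induce} extends both actions to a $\ZZ_{42}$-action on a finitely generated extension of $[S]$. Apply the lemma to this extension once more, with the trivial subgroup and the pair $A'\le B'$. We obtain $E_{n+1}\in\catA$, containing $[S]$ and a copy of $B'$ over $A'$, and an automorphism $c_{n+1}\supseteq c'$ of $E_{n+1}$ with $c_{n+1}^{42}=\id$ and $c_{n+1}^2=z$ on $[S]$.

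Finally, put
$$
T_{n+1}=S\cup\bigl(\{n+1\}\times\ZZ_{21}\times\{0\}\bigr).
$$
Let the stabilizer $H_{T_{n+1}}\rtimes\langle z\rangle$ act on $E_{n+1}$, with $H_{T_{n+1}}$ acting trivially and $z$ acting as $c_{n+1}^2$. This extends its action on $[S]$. Lemma~\ref{lem.induce}, applied to $\widehat H$, $X_n$ and $[S]\le E_{n+1}$, produces $X_{n+1}$, and its conclusion gives (2) at level $n+1$. Every cell contained in $T_{n+1}$, other than $T_{n+1}$ itself, is contained in $S$. So (1) holds as well.

\medskip\noindent\emph{The limit.} By (a) and (1) we have $\bigcup_nX_n=\bigcup_nE_n$. By (b) this structure has the extension property, so we may identify it with $L$. The map $c=\bigcup_nc_n$ is an automorphism whose square is $z$. Each point of $L$ is fixed by some $H_S$, so the homomorphism from $H$ to the Polish group $G=\Aut(L)$ is continuous. By (c), the set $H_{T_m}cH_{T_m}$ is dense in the open set
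$$
O_m=\{g\in G: g|_{E_m}=c_m\}.
$$
In particular, $HcH$ is dense in $O_0=G$.

Consider the continuous map $(h',h)\mapsto h'ch$ from $H\times H$ to $G$. Every nonempty open subset of $H\times H$ contains a set $h'H_{T_m}\times H_{T_m}h$, whose image is dense in $h'O_mh$. So preimages of closed nowhere dense sets are nowhere dense, and by Baire's theorem $HcH$ is not meagre. Being analytic, it has the Baire property, and thus it is comeagre in some nonempty open set $O$. It is then comeagre in every translate $h'Oh$, and these translates cover the dense set $HcH$. Hence $HcH$ is comeagre in $G$.

For each $g\in G$ the comeagre sets $HcH$ and $g(HcH)^{-1}$ intersect. Therefore $g\in HcHcH$.
\end{proof}

\subsection{Two generators}

We use two known facts about $\Aut(\QQ,<)$. It has a universal sequence over two letters \cite[Main Theorem]{HJMP}, and each of its elements is a commutator \cite[Theorem~2F]{glass}. The device of commutators with almost disjoint supports, used below, goes back to \cite{neumann} and \cite{galvin}.

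\begin{LEM}\label{lem.wreath}
There are words $v_1,v_2,\dots$ over two letters such that for every sequence $(h_n)$ in $H$ there is an $x\in\widehat H$ with $x^{21}=1$ and $h_n=v_n(x,z)$ for all $n$.
\end{LEM}
\begin{proof}
As $x$ and $z$ will have order dividing $21$, we may use inverses in our words. Write $H=P^{\ZZ_{21}}$ with $P=\Aut(\QQ,<)^\NN$, and identify $P$ with the factor indexed by $0$. Both facts above pass to $P$ coordinatewise. Thus
$$
h_n=\prod_{i\in\ZZ_{21}}z^i\,[p_{n,i},p'_{n,i}]\,z^{-i}
$$
for some $p_{n,i},p'_{n,i}\in P$. Moreover, $p_{n,i}=u_{n,i}(s,t)$ and $p'_{n,i}=u'_{n,i}(s,t)$ for some $s,t\in P$, where the words $u_{n,i},u'_{n,i}$ do not depend on the sequence $(h_n)$.

The twenty differences of distinct elements of $\Lambda=\{0,1,4,14,16\}$ are distinct modulo $21$. Let $k\in H$ be supported on $\Lambda$, with entries $s,t,s,t$ at the positions $0,1,4,14$, and put $x=kz$. The coordinates of $x^{21}\in H$ are the cyclic rearrangements of one product of the five entries of $k$. So we can choose the entry at $16$ to make $x^{21}=1$.

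For $j\in\Lambda$, the element $k_j=z^{-j}kz^j$ is supported on $\Lambda-j$, and its entry at $0$ is the $j$th entry of $k$. Any two of the sets $\Lambda-j$ meet only in $0$. Consequently
$$
\bigl[u_{n,i}(k_0,k_1),\,u'_{n,i}(k_4,k_{14})\bigr]=[p_{n,i},p'_{n,i}].
$$
Since $k=xz^{-1}$, this expresses $h_n$ as a fixed word in $x$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.aut}]
Let $g_1,g_2,\ldots\in\Aut(L)$. By Proposition~\ref{prop.action} we can write $g_n=h_{3n-2}\,c\,h_{3n-1}\,c\,h_{3n}$ with all $h_j\in H$. Let $x$ be given by Lemma~\ref{lem.wreath}. As automorphisms of $L$,
$$
g_n=v_{3n-2}(x,c^2)\;c\;v_{3n-1}(x,c^2)\;c\;v_{3n}(x,c^2),
$$
and $x^{21}=c^{42}=\id_L$.
\end{proof}

\begin{COR}
The group $\Aut(L)$ has \Sierpinski\ rank exactly~$2$, uncountable cofinality and the Bergman property for each of the following \Fraisse\ limits:
\begin{itemize}
\item the random graph and the Henson graphs;
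\item more generally, every limit of a relational free amalgamation class whose automorphism group is nontrivial;
\item the random poset;
\item the rational Urysohn sphere.
\end{itemize}
\end{COR}
\begin{proof}
Free amalgamation, its transitive closure for posets, and the shortest-path amalgam truncated at $1$ for metric spaces are the standard examples of stationary independence relations; see \cite{TZ,mueller,KSW}. Apply Theorem~\ref{thm.aut} and Lemma~\ref{lem.basic}. If $\Aut(L)$ were the union of an increasing sequence of proper subgroups $G_n$, then elements $g_n\notin G_n$ could not all lie in a finitely generated subgroup. So the cofinality is uncountable.
\end{proof}

\subsection{Conclusion}

Under the hypotheses of \cite[Theorem~4.7]{KM}, the \Sierpinski\ rank of a nontrivial $\End(L)$ is two or three, and both values occur. Without the retraction $K(L)\to L$ no finite bound remains.

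For groups we have not obtained the full characterization asked for at the end of \cite[Question~1.9]{HJMP}. The symmetry of independence is essential to our proof, so Theorem~\ref{thm.aut} says nothing about the random tournament or the random ordered graph. We do not know whether a \Katetov\ functor and a functor $F$ with natural embeddings $\lambda,\rho$, without any retractions, suffice for $\Aut(L)$ to have a universal sequence.

\end{document}
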